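# The Giant Vacant Component of Random Walk on the Hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the set of vertices left unvisited by simple random walk on the hypercube $\{0,1\}^d$, and more generally on a $d$-regular product of graphs of bounded size. Let $n$ be the number of vertices and let $d$ be large. We show that at time $n\log(d/\mu)$ all vacant components have size $O(d)$ if $\mu<1$. If $\mu>1$, there is a unique giant component, whose size we determine, and all other components have size $O(d)$. This sharpens the transition found by Cooper and Frieze, whose result left the existence of the giant component open.

*MSC:* 60J10, 60K35, 05C81. *Keywords:* random walk, vacant set, hypercube, giant component.

## 0. Introduction

A random walk that removes each vertex it visits eventually breaks a finite graph into small pieces. This note is about the moment at which this happens on the hypercube. Starting from the exponential estimate with which Dembo and Sznitman [7] kept a passage open through a discrete cylinder, we prove that the unvisited part of the hypercube undergoes a phase transition of Erdős–Rényi type, and we locate it sharply.

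The model is the following. Fix $q\ge 2$, and let $G_1,\dots,G_D$ be connected regular simple graphs, each with between $2$ and $q$ vertices. Their Cartesian product
$$G=G_1\times\dots\times G_D \tag{0.1}$$
is regular. We write $d$ for its degree and $n$ for its number of vertices, so that $D\le d\le qD$ and $2^{d/q}\le n\le q^d$. The case $q=2$ is the hypercube. The tori $(\mathbb Z/q\mathbb Z)^D$ and the Hamming graphs are also included.

Let $(X_t)_{t\in\mathbb N}$ be simple random walk on $G$, started at an arbitrary vertex $x_0$. The *vacant set* at time $t$ is
$$\mathcal V_t=G\setminus\{X_0,\dots,X_t\}. \tag{0.2}$$
We denote by $L_1(t)\ge L_2(t)$ the sizes of its two largest connected components, with value $0$ for a missing component.

The search for a giant vacant component began with Benjamini and Sznitman [2], on tori of fixed dimension and large side. In that setting the threshold is now known to be the critical level of random interlacements, see [9]. Thresholds are also known on random regular graphs and on Erdős–Rényi graphs, see [4], [5].

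For the hypercube, the closest result is due to Cooper and Frieze [6]. They showed that for fixed $\eta>0$, with high probability, $L_1(t)$ is much larger than $\log n$ at time $(1-\eta)n\log d$, and is at most of order $\log n$ at time $(1+\eta)n\log d$. This leaves open whether a component containing a positive fraction of the vacant set is present before the transition, whether it is unique, and what happens on the time scale $n$ around $n\log d$. For independent site percolation on the hypercube the corresponding answers are known: the giant component was found by Bollobás, Kohayakawa and Łuczak [3], and the bound $O(d)$ on the other components by Diskin and Krivelevich [8].

To state our result, set
$$\mu_t=d\,e^{-t/n},\qquad \beta(\mu)=\min(1,|\mu-1|). \tag{0.3}$$
One should think of $ne^{-t/n}$ as the number of vacant vertices, and of $\mu_t$ as the mean number of vacant neighbours of a vertex. For $\mu>1$, let $\zeta(\mu)$ be the survival probability of a Galton–Watson tree with Poisson($\mu$) offspring, that is, the positive root of $1-\zeta=e^{-\mu\zeta}$. We recall that $\zeta(\mu)\ge\beta(\mu)/2$, and that $\mu\zeta'(\mu)$ is bounded on $(1,\infty)$.

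**Theorem 0.1.** *There is a constant $C=C(q)$ such that, with probability tending to $1$ as $d\to\infty$, uniformly in $G$ and $x_0$, the following hold for all $t$ simultaneously.*

*(i) If $\mu_t\le 1-d^{-1/50}$, then*
$$L_1(t)\le C\,d/\beta(\mu_t)^2. \tag{0.4}$$

*(ii) If $\mu_t\ge 1+d^{-1/50}$, then*
$$\Big|\frac{L_1(t)}{n\,e^{-t/n}}-\zeta(\mu_t)\Big|\le C\,d^{-1/20}\qquad\text{and}\qquad L_2(t)\le C\,d/\beta(\mu_t)^2. \tag{0.5}$$

The error in (0.5) is always negligible compared with $\zeta(\mu_t)$. In particular, at the time $(1-\eta)n\log d$ considered in [6], one component contains almost all of the vacant set. Moreover, $L_1(t)$ drops from above $n/d^2$ to below $d^2$ within the window
$$t=n\log d+O(n\,d^{-1/50}). \tag{0.6}$$
We make no claim about the inside of this window, and we prove no lower bounds for the small components.

Let us explain the proof. The central estimate of [7], which goes back to [2], concerns the number of points of a planar set visited by the walk. The supremum of the relevant Laplace transform is bounded in terms of itself, and the inequality closes because the walk escapes from a plane easily. The resulting exponential bound is strong enough to beat a Peierls count. The giant component is then recognized as the one containing all the long vacant segments.

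On $G$, every set of polynomial size in $d$ is escaped easily, and such sets take over the role of the planes. In Theorem 1.1 we run the self-bounding argument, which is a form of Khas'minskii's lemma, for their occupation times, keeping the first-order term exact.

We apply this bound as follows. A vertex is first visited when the average local time at its neighbours reaches an exponential threshold, and the thresholds of different vertices are independent. This is an instance of the soft local times of Popov and Teixeira [11]. The averages are not all close to $t/n$. However, the exponential bound and a union bound show that they are close to $t/n$ away from a set $Z$ with few points in each ball of radius $\sqrt d$. Thus $\mathcal V_t$ agrees approximately with site percolation outside the neighbourhood of $Z$, cf. Corollary 1.2.

The set $Z$ depends on the percolation configuration in a way that we do not control, so the results of [3], [8] cannot be applied. We prove instead that the phase transition of site percolation survives *every* choice of $Z$. The vacant segments of [7] are replaced by "seeds", which are large connected sets of small diameter. A Peierls count shows that each large component contains a seed, and sprinkling joins all seeds together. Sprinkling on the cube is due to Ajtai, Komlós and Szemerédi [1], and was used for interlacements in high dimension by Sznitman [12]. The order of our steps follows Krivelevich's treatment of bond percolation [10]. The additional work lies in making each step uniform over $Z$.

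Section 1 contains the exponential bound, the comparison with percolation, and the two statements that hold uniformly over $Z$, namely Propositions 1.5 and 1.6. Section 2 deduces Theorem 0.1.

The letters $c,C$ stand for positive constants that depend only on $q$ and may differ between occurrences. All statements are made for $d$ larger than some $d_0(q)$.

## 1. Preparation

We first fix notation and collect some elementary facts. We write $B(S,r)$ for the set of vertices within distance $r$ of a set or vertex $S$, and put $\overline S=B(S,1)$ and $\partial S=\overline S\setminus S$. The parameters of the proof are
$$\theta=d^{-1/50},\quad \varepsilon=d^{-1/20},\quad \gamma=d^{-1/10},\quad k_*=\lceil d^{1/10}\rceil,\quad \rho=\lfloor d^{1/4}\rfloor. \tag{1.1}$$
They satisfy $\gamma\log d=o(\varepsilon)$, $\varepsilon=o(\theta^2)$ and $(1+\gamma)^{\rho-k_*}>d^{50}$.

Two distinct vertices of $G$ have at most $q$ common neighbours. We also have
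$$|B(x,r)|\le (d+1)^r,\qquad |B(x,\sqrt d)|\ge 2^{\lfloor\sqrt d\rfloor}. \tag{1.2}$$
If $\deg_U(x)$ denotes the number of neighbours of $x$ in a nonempty set $U$, then
$$\sum_{x\in U}\deg_U(x)\le q\,|U|\log_2|U|. \tag{1.3}$$
To see this, let $m_i(x)\le q$ be the number of points of $U$ that agree with $x$ off coordinate $i$. For $x$ uniform in $U$, the mean of $\log_2 m_i(x)$ is the entropy of coordinate $i$ given the others. By the chain rule these entropies sum to at most $\log_2|U|$. Now use $m_i(x)-1\le q\log_2 m_i(x)$.

Let $\sigma>0$ be the least spectral gap of the combinatorial Laplacian among connected graphs with $2$ to $q$ vertices. The gap of $G$ is at least $\sigma$, since its eigenvalues are sums of eigenvalues of the factors. Testing with an indicator function shows that for any $W\subseteq G$,
$$\text{at least } c\min(|W|,|G\setminus W|)\text{ edges join } W \text{ to } G\setminus W. \tag{1.4}$$

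Let $(Y_s)_{s\ge0}$ be the continuous-time walk with jump rate $1$ and jump chain $X$. We write $P_x$ for its law when started at $x$, $H_x$ for the entrance time in $x$, and $\ell_s(A)=\int_0^s 1_A(Y_v)\,dv$. The coordinates of $Y$ are independent. By the spectral decomposition, the transition probabilities of the $i$-th coordinate are at most $|G_i|^{-1}+(1-|G_i|^{-1})e^{-\sigma s/d}$. Multiplying over $i$ and setting $\tau=d^3$, we get
$$P_x[Y_s=y]\le e^{-c\min(s,d)},\qquad P_x[Y_\tau=y]\le (1+n^{-3})/n. \tag{1.5}$$
Hence there is a constant $c_0\ge 1$ such that, for all $x$ and all $A$ with $|A|\le d^2$,
$$E_x[\ell_\tau(A)]\le\int_0^\tau\min\big(1,d^2e^{-c\min(s,d)}\big)\,ds\le \kappa:=c_0\log d. \tag{1.6}$$

Finally, we use Chernoff's bounds for a binomial or Poisson variable $\Sigma$ of mean $m$:
$$P[\Sigma\ge a]\le e^{-m}(em/a)^a\quad(a\ge m),\qquad P[\Sigma\le a]\le e^{-(m-a)^2/2m}\quad(a\le m). \tag{1.7}$$
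We also use that a set with at most $N$ elements has at most $(eN/j)^j$ subsets of size at most $j$, for real $0<j\le N$.

Here is the exponential bound.

**Theorem 1.1.** *For $|A|\le d^2$, $0\le s\le n^2$, $|\lambda|\le 1/(4\kappa)$ and $x\in G$,*
$$E_x\big[e^{\lambda\ell_s(A)}\big]\le 3\exp\{(\lambda+4\kappa\lambda^2)\,s|A|/n\}. \tag{1.8}$$

*Proof.* Put $a=2\lambda$ and $\phi_s(x)=E_x[e^{a\ell_s(A)}]$. We have
$$e^{a\ell_s(A)}=1+a\int_0^s1_A(Y_v)\,e^{a(\ell_s(A)-\ell_v(A))}\,dv,$$
so the Markov property gives
$$\phi_s(x)=1+a\int_0^sE_x\big[1_A(Y_v)\,\phi_{s-v}(Y_v)\big]\,dv. \tag{1.9}$$
Let $\Phi<\infty$ be the supremum of $\phi_s(x)$ over $x\in G$ and $s\le\tau$. By (1.6) and (1.9), $\Phi\le1+|a|\kappa\Phi$. Since $|a|\kappa\le1/2$, this forces $\Phi\le2$. Then (1.9) yields $|\phi_s(x)-1|\le2\kappa|a|$ for $s\le\tau$.

We insert this last bound in (1.9) and average over $x$. The uniform measure is stationary, so for $s\le\tau$,
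$$\frac1n\sum_x\phi_s(x)\le e^{\psi s},\qquad\text{where }\psi=(a+2\kappa a^2)|A|/n. \tag{1.10}$$

For general $s$, cut $[0,s)$ into the intervals $I_i=[i\tau,(i+1)\tau)\cap[0,s)$. Let $\ell^{(i)}$ be the time spent in $A$ during $I_i$. If $i\ge1$, then by (1.5) and (1.10) the conditional expectation of $e^{a\ell^{(i)}}$, given the walk up to time $(i-1)\tau$, is at most $(1+n^{-3})e^{\psi|I_i|}$. For $i=0$ the expectation is at most $2\le4e^{\psi|I_0|}$, because $|\psi|\tau\le d^5/n$.

Conditioning successively along the even indices, and separately along the odd ones, we find
$$E_x\big[e^{a\sum_{i\text{ even}}\ell^{(i)}}\big]\;E_x\big[e^{a\sum_{i\text{ odd}}\ell^{(i)}}\big]\le4(1+n^{-3})^{n^2}e^{\psi s}\le 9e^{\psi s}.$$
The Cauchy–Schwarz inequality now gives (1.8). $\square$

Suppose that $s=un$ with $u\le3\log d$, and that $0<\delta\le1$. Markov's inequality, with $\lambda=\pm\delta/(24\kappa\log d)$ and with $\lambda=1/(4\kappa)$ respectively, gives for $|A|\le d^2$
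$$P_x\big[\,\big|\ell_s(A)-u|A|\big|\ge\delta|A|\,\big]\le6\exp\{-c\,\delta^2|A|/\log^2d\}, \tag{1.11}$$
$$P_x\big[\ell_s(A)\ge d^{3/4}|A|\big]\le3\exp\{-c\,d^{3/4}|A|/\log d\}. \tag{1.12}$$

We call $Z\subseteq G$ *sparse* if
$$|Z\cap B(x,\sqrt d)|\le d^{1/3}\quad\text{for all }x\in G. \tag{1.13}$$
The two tail bounds lead to the following comparison with site percolation.

**Corollary 1.2.** *One can define, together with the walk, independent exponential variables $(\xi_x)_{x\in G}$ of mean $1$ with the following property. Put $\omega_a=\{x:\xi_x\ge a\}$. With probability tending to $1$, for every integer $t\le2n\log d$ there is a sparse set $Z$ such that*
$$\omega_{t/n+\varepsilon}\setminus\overline Z\ \subseteq\ \mathcal V_t\ \subseteq\ \omega_{t/n-\varepsilon}\cup Z. \tag{1.14}$$

*Proof.* Let $g_s(x)=d^{-1}\sum_{y\sim x}\ell_s(\{y\})$. Set $\xi_x=g_{H_x}(x)$ for $x\ne x_0$, and let $\xi_{x_0}$ be an additional independent exponential variable.

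The walk jumps to $x$ at rate $d^{-1}1\{Y_s\sim x\}$, which is the derivative of $g_s(x)$. Therefore, for any numbers $a_x\ge0$,
$$\prod_{x\ne x_0}(1+a_x)^{1\{H_x\le s\}}\,e^{-a_x\,g_{s\wedge H_x}(x)}$$
is a bounded martingale. Letting $s\to\infty$ gives $E[\prod e^{-a_x\xi_x}]=\prod(1+a_x)^{-1}$, so the $\xi_x$ have the stated law. As $g_s(x)$ is nondecreasing in $s$, we have for $x\neq x_0$
$$\xi_x>g_s(x)\ \Longrightarrow\ H_x>s\ \Longrightarrow\ \xi_x\ge g_s(x). \tag{1.15}$$

Let $\delta=\varepsilon/4$ and $s_i=i\delta n$, for integers $0\le i\le3\delta^{-1}\log d$. We introduce the exceptional sets
$$Z^*=\{y:\ell_{3n\log d}(\{y\})>d^{3/4}\},$$
$$Z_i^-=\{x:g_{s_i}(x)<(i-1)\delta\},\qquad Z_i^+=\{x\notin\overline{Z^*}:g_{s_i}(x)>(i+1)\delta\}.$$
Put $h_*=\lceil d^{0.3}\rceil$ and $h=\lceil d^{0.15}\rceil$. We claim that with probability tending to $1$,
$$\text{no ball of radius }\sqrt d\text{ contains }h_*\text{ points of }Z^*,\text{ or }h\text{ points of one of the sets }Z_i^\pm. \tag{1.16}$$
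By (1.2), at most $n(d+1)^{h_*\sqrt d}\le e^{Cd}$ sets of size $h_*$ or $h$ fit in such a ball. There are at most $d$ values of $i$. It therefore suffices to bound the probability for one given set $\Lambda$ and one value of $i$ by $\exp\{-d^{1.04}\}$.

If $|\Lambda|=h_*$, this bound for the event $\Lambda\subseteq Z^*$ follows from (1.12), since $d^{3/4}h_*\ge d^{1.05}$.

Now let $|\Lambda|=h$, and let $A$ be the set of vertices with a neighbour in $\Lambda$. The bound on common neighbours gives
$$\sum_{y\in A}(\deg_\Lambda(y)-1)\le\sum_{y\in A}\binom{\deg_\Lambda(y)}{2}\le qh^2,$$
so that $hd-qh^2\le|A|\le hd$. Moreover,
$$d\sum_{x\in\Lambda}g_{s_i}(x)=\sum_{y\in A}\deg_\Lambda(y)\,\ell_{s_i}(\{y\}).$$
Write $u=i\delta$. If $\Lambda\subseteq Z_i^-$, then
$$\ell_{s_i}(A)\le hd(u-\delta)\le(u-\delta/2)|A|,$$
because $h\log d=o(\delta d)$. If $\Lambda\subseteq Z_i^+$, then $A$ does not meet $Z^*$, and
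$$\ell_{s_i}(A)\ge hd(u+\delta)-qh^2d^{3/4}\ge(u+\delta/2)|A|,$$
because $hd^{3/4}=o(\delta d)$. Since $\delta^2|A|\ge c\,d^{1.05}$, the required bound follows in both cases from (1.11). This proves (1.16).

By Chebyshev's inequality, we may also assume that for each $i$ the number of jumps of $Y$ up to time $s_i$ lies within $\delta n$ of $s_i$. Given $t\le 2n\log d$, let $i=\lfloor t/(\delta n)\rfloor$ and
$$Z=\{x_0\}\cup Z^*\cup Z^+_{i+2}\cup Z^-_{i-1},$$
with $Z^-_{-1}=\emptyset$. This set is sparse by (1.16).

If $x\in\omega_{t/n+\varepsilon}\setminus\overline Z$, then $g_{s_{i+2}}(x)\le(i+3)\delta<\xi_x$. By (1.15), $H_x>s_{i+2}$, and so $x\in\mathcal V_t$.

If $i\ge1$ and $x\in\mathcal V_t\setminus Z$, then $H_x>s_{i-1}$, and so $\xi_x\ge(i-2)\delta\ge t/n-\varepsilon$. If $i=0$, then $\omega_{t/n-\varepsilon}=G$. This proves (1.14). $\square$

The rest of the section concerns percolation only. By a *slice* we mean either $G$ itself or a subgraph obtained by freezing the first $\lfloor\sqrt d\rfloor$ coordinates. A slice is regular of degree $d'\ge d-q\sqrt d$.

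In the next two lemmas, $\omega$ is site percolation of density $p=\mu/d$ on a slice, conditioned to contain a given vertex $v$. We call its vertices open, write $\mathcal C$ for the component of $v$, and take boundaries within the slice.

**Lemma 1.3.** *Assume that $\mu\le\log^3d$ and $\beta=\beta(\mu)\ge\theta/4$. Let $k\ge1$, with $k\le d^{50}$ if $\mu>1$. Then*
$$P[|\mathcal C|=k]=\sum_{S}p^{k-1}(1-p)^{|\partial S|}\le2e^{-\beta^2k/20}, \tag{1.17}$$
*where $S$ runs over the connected sets of size $k$ that contain $v$.*

*Proof.* We explore $\mathcal C$ by querying, one at a time, the unexamined neighbours of the open vertices found so far. The answers form an initial segment of an i.i.d. Bernoulli($p$) sequence.

Suppose $\mu<1$. On $\{|\mathcal C|=k\}$, at least $k-1$ of the first $d(k-1)$ terms of this sequence are positive. By (1.7) this has probability at most $e^{-(k-1)(\mu-1-\log\mu)}\le e^{-(k-1)\beta^2/2}$, which implies (1.17).

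Suppose $\mu>1$, and put $\eta=\beta/20$. Call a query *crowded* if the queried vertex has more than $\eta d$ neighbours in $\overline S$, where $S$ is the set of open vertices already found. We split $\{|\mathcal C|=k\}$ into two cases.

In the first case, at most $\eta k$ crowded queries have a positive answer. Each other positive answer adds at least $d'-\eta d$ vertices to $\overline S$. The total number $|\overline{\mathcal C}|-1$ of queries is therefore at least
$$(1-\eta)k\,(d'-\eta d)\ge(1-3\eta)dk.$$
So the first $\lceil(1-3\eta)dk\rceil$ terms of the sequence include fewer than $k$ positive ones. The expected number is at least $(1-3\eta)(1+\beta)k\ge(1+\beta/2)k$. By (1.7), this case has probability at most $e^{-\beta^2k/12}$.

In the second case, more than $\eta k$ crowded queries have a positive answer. Every crowded query is made at a vertex of $U=\overline{\mathcal C}$ with $\deg_U>\eta d$, and $|U|\le(d+1)k$. By (1.3), there are at most $K=Ck\eta^{-1}\log d$ crowded queries. Whether a query is crowded is known before it is answered, so the answers to crowded queries also form an initial segment of an i.i.d. Bernoulli($p$) sequence. By (1.7), this case has probability at most
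$$\Big(\frac{eKp}{\eta k}\Big)^{\eta k}\le\Big(\frac{C\log^4d}{\eta^2d}\Big)^{\eta k}\le e^{-\eta k}.$$
Adding the two bounds gives (1.17). $\square$

We will twice need the following estimate, obtained by summing over the possible sets of open vertices. If $|T|\le dk$ and the vertices of $T$ are independently open with probability $p<1$, then
$$P[T\text{ contains at most }\gamma k\text{ open vertices}]\le d^{2\gamma k}(1-p)^{|T|-\gamma k}. \tag{1.18}$$

For $x\in U\subseteq G$, let $\Gamma_U(x)$ be the set of vertices that can be reached from $x$ by a path in $U$ of at most $\rho$ steps. If
$$|\Gamma_U(x)|\ge d^{46}, \tag{1.19}$$
we say that $x$ is *rich in $U$* and that $\Gamma_U(x)$ is a *seed of $U$*.

**Lemma 1.4.** *For $1+\theta/4\le\mu\le d$,*
$$\zeta(\mu)-d^{-1/4}\le P[v\text{ is rich in }\omega]\le P[|\mathcal C|\ge k_*]\le\zeta(\mu)+d^{-1/4}. \tag{1.20}$$

*Proof.* We prove (1.20) for $\mu\le\log^3d$ with the smaller error $3d^{-1/3}$. Larger values of $\mu$ then follow by monotonicity, since $\zeta(\log^3d)\ge1-1/d$. Write $\beta=\beta(\mu)$, and note that $\beta^2k_*\ge c\,d^{0.06}$.

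Explore $\mathcal C$ breadth first. Each of the first $k_*$ vertices processed has between $d'-(q+1)k_*$ and $d$ unexamined neighbours. Given the past, its number of children is therefore binomial, within total variation distance $Cd^{-1/2}\log^6d$ of Poisson($\mu$). Hence, if $\mathcal T$ is the Poisson($\mu$) Galton–Watson tree, $P[|\mathcal C|\ge k_*]$ differs from $P[|\mathcal T|\ge k_*]$ by at most $d^{-1/3}$. By (1.7),
$$P[k_*\le|\mathcal T|<\infty]\le\sum_{k\ge k_*}P[\mathrm{Poisson}(\mu k)\le k]\le\sum_{k\ge k_*}e^{-\beta^2k/4}\le1/d.$$
So $P[|\mathcal C|\ge k_*]$ is within $2d^{-1/3}$ of $\zeta(\mu)$.

Now suppose that $|\mathcal C|\ge k_*$ but $v$ is not rich. Let $S_i$ be the ball of radius $i$ around $v$ in the graph $\mathcal C$. Then $|S_{k_*}|\ge k_*$ and $|S_\rho|<d^{46}$. As $(1+\gamma)^{\rho-k_*}>d^{50}$, we have $|S_{i+1}|\le(1+\gamma)|S_i|$ for some $k_*\le i<\rho$.

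Thus there is a connected open set $S\ni v$, of some size $k\in[k_*,d^{46}]$, whose boundary contains at most $\gamma k$ open vertices. By (1.17) and (1.18), this has probability at most
$$\sum_{k\ge k_*}2d^{3\gamma k}e^{-\beta^2k/20}\le1/d,$$
where we used $\gamma\log d=o(\beta^2)$. The lemma follows. $\square$

We now turn to the statements that hold for all sparse sets at once. Fix $u\ge0$ such that
$$\mu=de^{-u}\ge1/2\qquad\text{and}\qquad\beta=\beta(\mu)\ge\theta/2. \tag{1.21}$$
With $\omega_a$ as in Corollary 1.2, we consider the three nested configurations
$$\omega^-=\omega_{u+3\varepsilon}\ \subseteq\ \omega^0=\omega_{u+2\varepsilon}\ \subseteq\ \omega^+=\omega_{u-\varepsilon}. \tag{1.22}$$
Let $p_\pm$ be the densities of $\omega^\pm$. Then $p_+\le e^{4\varepsilon}p_-$, the numbers $dp_\pm$ lie on the same side of $1$ as $\mu$, and $\beta(dp_\pm)\ge\beta/2$. We also set
$$U_Z=\omega^-\setminus\overline Z,\qquad k_0=\big\lceil100(2+\log q)\,d/\beta^2\big\rceil, \tag{1.23}$$
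so that $d\le k_0\le d^2$. The first statement is proved by a Peierls count.

**Proposition 1.5.** *With probability at least $1-e^{-d}$, the following holds. Let $Z$ be sparse, and let $S\subseteq\omega^+\cup Z$ be connected, with $|S|\ge k_0$, and with $|S|\le d^{50}$ if $\mu>1$. Then*
$$|\partial S\cap U_Z|>\gamma|S|. \tag{1.24}$$

*Proof.* Fix a connected set $S$ whose size $k$ lies in the stated range. Both the condition $S\subseteq\omega^+\cup Z$ and (1.24) involve $Z$ only through $Z'=Z\cap B(S,2)$.

There is a walk of at most $2k$ steps that stays in $S$ and visits all its vertices. Marking every $\lfloor\sqrt d/2\rfloor$-th point of this walk shows that $B(S,2)$ is covered by at most $5k/\sqrt d$ balls of radius $\sqrt d$. Hence
$$|Z'|\le b:=5k\,d^{-1/6},$$
and there are at most $(e(d+1)^2k/b)^b\le d^{3b}$ possibilities for $Z'$.

For given $Z'$, a violation of (1.24) requires that $S\setminus Z'\subseteq\omega^+$, and that at most $\gamma k$ vertices of $\partial S\setminus\overline{Z'}$ lie in $\omega^-$. These two events are independent. By (1.18), the probability that $S$ is a counterexample for some sparse $Z$ is at most
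$$d^{3b+2\gamma k}\;p_+^{\,k-b}\;(1-p_-)^{|\partial S|-(d+1)b-\gamma k}. \tag{1.25}$$

*The case $\mu\le\log^3d$.* Here $p_+\ge1/(2d)$, and both $b\log^3d$ and $\gamma k\log d$ are $o(\varepsilon k)$. So (1.25) is at most
$$e^{5\varepsilon k}\,p_-^k(1-p_-)^{|\partial S|}.$$
By Lemma 1.3, the sum of this expression over all connected $S$ of size $k$ is at most
$$2n\,e^{5\varepsilon k-\beta^2k/80}\le2q^d\,e^{-\beta^2k/100}.$$
The sum over $k\ge k_0$ is at most $C\beta^{-2}e^{-2d}\le e^{-d}$.

*The case $\mu>\log^3d$.* Now $k\le d^{50}$. Applying (1.3) to $\overline S$ gives $dk\le q|\overline S|\log_2|\overline S|$, and so $|\partial S|\ge c\,dk/\log d$. The exponent of $1-p_-$ in (1.25) is therefore also at least $c\,dk/\log d$. Consequently (1.25) is at most $d^k\exp\{-ck\log^2d\}$.

There are at most $n\,d^{2k}$ connected sets of size $k$, since each is the range of a walk of $2(k-1)$ steps. Summing over $k\ge k_0\ge d$ again gives at most $e^{-d}$. $\square$

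The second statement singles out the giant component.

**Proposition 1.6.** *Assume that $\mu>1$. With probability at least $1-2e^{-d}$, for every sparse $Z$, the set $U_Z$ has seeds, and they all lie in the same connected component of $\omega^0\setminus\overline Z$.*

*Proof.* Let $\mathcal L_Z$ be the union of all seeds of $U_Z$. We first show that with probability at least $1-e^{-d}$,
$$B(\mathcal L_Z,8)=G\quad\text{for every sparse }Z. \tag{1.26}$$

Fix $v\in G$. For each choice of $8$ among the first $\lfloor\sqrt d\rfloor$ coordinates, move each of these coordinates of $v$ to a neighbouring value. This produces at least $c\,d^4$ vertices at distance $8$ from $v$, lying in pairwise disjoint slices.

By Lemma 1.4, each of these vertices is rich in the restriction of $\omega^-$ to its slice with probability at least $p_-(\theta/8-d^{-1/4})\ge d^{-1.1}$. These events are independent. By (1.7), outside an event of probability $ne^{-d^2}\le e^{-d}$, at least $d^2$ of them occur for every $v$.

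The corresponding seeds are disjoint subsets of $B(v,\rho+8)$. If $Z$ is sparse, this ball contains at most $(d+1)d^{1/3}<d^2$ points of $\overline Z$. One of the seeds therefore avoids $\overline Z$, and its centre is rich in $U_Z$. This proves (1.26).

We now condition on a configuration $\omega^-$ satisfying (1.26). The vertices outside $\omega^-$ then belong to $\omega^0$ independently, each with probability at least $\varepsilon p_-\ge d^{-2}$.

Call $(Z,A)$ a *splitting* if $Z$ is sparse, $A$ is the intersection of $\mathcal L_Z$ with a union of components of $U_Z$, and $0<|A|\le|\mathcal L_Z\setminus A|$. This notion depends only on $\omega^-$. If the conclusion fails for some $Z$, let $A$ be a smallest nonempty intersection of $\mathcal L_Z$ with a component of $\omega^0\setminus\overline Z$. Then $(Z,A)$ is a splitting, and
$$\text{no path in }\omega^0\setminus\overline Z\text{ joins }A\text{ to }\mathcal L_Z\setminus A. \tag{1.27}$$
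There are too many splittings for a direct union bound, so we record only the part of a splitting that matters.

Choose a maximal set $F\subseteq A$ of vertices that are rich in $U_Z$ and have pairwise disjoint seeds. Put $f=|F|\ge1$ and $Z'=Z\cap B(F,6\rho)$. We call $(F,Z')$ the *code* of the splitting. We have
$$|A|\ge f\,d^{46},\qquad|Z'|\le f\,d^{1/3}. \tag{1.28}$$
In particular, there are at most $(n+1)^{f(1+d^{1/3})}\le e^{fd^2}$ codes with a given value of $f$.

By the maximality of $F$, the set $A$ consists exactly of the points of $\mathcal L_Z$ that are joined to $F$ by a path in $U_Z$ of at most $3\rho$ steps. Whether $x\in\mathcal L_Z$ depends only on $U_Z\cap B(x,2\rho)$. The code determines $\overline Z$, and hence $U_Z$, on $B(F,6\rho-1)$. It therefore determines $\mathcal L_Z$ on $B(F,4\rho-1)$, and
$$\text{the code determines }A,\quad\mathcal L_Z\cap B(A,17),\quad\text{and}\quad\overline Z\cap B(A,17). \tag{1.29}$$

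Next we construct many short paths across the splitting. Attach each vertex of $G$ to a nearest point of $\mathcal L_Z$, and let $W$ be the set of vertices attached to a point of $A$. Both $W$ and its complement have at least $|A|$ elements. By (1.4), at least $c|A|$ edges join them.

By (1.26), each such edge extends, by at most $8$ steps at either end, to a path of at most $17$ steps from $A$ to $\mathcal L_Z\setminus A$. A given vertex lies on at most $d(d+1)^8$ of these paths. A greedy selection thus yields at least $|A|/d^{10}\ge f\,d^{36}$ vertex-disjoint ones.

All these paths lie in $B(A,17)$, so by (1.28) at most $(d+1)f\,d^{1/3}$ of them meet $\overline Z$. We are left with at least $f\,d^{35}$ disjoint paths, of at most $17$ steps each, which join $A$ to $\mathcal L_Z\setminus A$ and avoid $\overline Z$. By (1.29), one such family serves for all splittings with the same code. We fix one family for each code.

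Each path has at most $16$ vertices outside $\omega^-$. The paths of a family are therefore contained in $\omega^0$ independently, each with conditional probability at least $d^{-32}$. If (1.27) holds, then no path in the family of the corresponding code is contained in $\omega^0$. The conditional probability that this happens for some code is at most
$$\sum_{f\ge1}e^{fd^2}(1-d^{-32})^{fd^{35}}\le\sum_{f\ge1}e^{f(d^2-d^3)}\le e^{-d}.\qquad\square$$

## 2. Denouement

We now combine the results of Section 1. Corollary 1.2 traps the vacant set between percolation configurations, up to a sparse set. Proposition 1.5 forces any large component to keep growing. This is impossible below the threshold, and above the threshold it produces a seed. Proposition 1.6 then leaves room for only one large component, whose size we obtain by counting rich vertices.

*Proof of Theorem 0.1.* Consider the values $u\in\varepsilon\mathbb N$ that satisfy (1.21). There are at most $d$ of them. For those with $\mu>1$, let $N^-$ be the number of vertices that are rich in $\omega^-$, and let $N^+$ be the number of vertices lying in components of $\omega^+$ of size at least $k_*$. Lemma 1.4 gives
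$$E[N^\pm]=np_\pm\big(\zeta(dp_\pm)+O(d^{-1/4})\big). \tag{2.1}$$
Each of $N^\pm$ is a sum of $n$ indicators, and the indicator attached to $x$ depends only on the variables $\xi_y$ with $y\in B(x,\rho)$. The variance of $N^\pm$ is thus at most $n(d+1)^{2\rho}$. By Chebyshev's inequality, with probability at least $1-e^{-cd}$,
$$|N^\pm-E[N^\pm]|\le n/d^2. \tag{2.2}$$

With probability tending to $1$, the conclusion of Corollary 1.2 holds, and so do (2.2) and the conclusions of Propositions 1.5 and 1.6, for all the values of $u$ to which they apply. We work on this event.

Let $t$ satisfy $\mu_t\ge1/2$ and $\beta(\mu_t)\ge\theta$, and put $u=\varepsilon\lfloor t/(\varepsilon n)\rfloor$. Then $\mu_t\le\mu\le e^\varepsilon\mu_t$. So $\mu$ lies on the same side of $1$ as $\mu_t$, and $\beta\ge\beta(\mu_t)/2$. In particular (1.21) holds, and $k_0\le Cd/\beta(\mu_t)^2$. By (1.14), there is a sparse set $Z$ with
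$$U_Z\ \subseteq\ \omega^0\setminus\overline Z\ \subseteq\ \mathcal V_t\ \subseteq\ \omega^+\cup Z. \tag{2.3}$$

Suppose first that $\mu_t<1$. A component $S$ of $\mathcal V_t$ satisfies $\partial S\cap U_Z=\emptyset$ by (2.3). Proposition 1.5 then shows that $|S|<k_0$, which is (0.4). The remaining times, those with $\mu_t<1/2$, are handled by monotonicity: $L_1(t)$ is nonincreasing, and it is at most $Cd$ at the last time with $\mu_t\ge1/2$. This proves (i).

Suppose now that $\mu_t>1$, and let $\mathcal K$ be a component of $\mathcal V_t$ with at least $k_0$ vertices. Choose a connected set $S_0\subseteq\mathcal K$ of size $k_0$, and define
$$S_{i+1}=S_i\cup(\partial S_i\cap U_Z),\qquad i\ge0. \tag{2.4}$$
By (2.3), these are connected subsets of $\mathcal K$. By Proposition 1.5, their size grows by a factor of at least $1+\gamma$ at each step, as long as it does not exceed $d^{50}$. Hence $|S_\rho|>d^{50}$.

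Each vertex of $S_\rho\setminus S_0$ belongs to $\Gamma_{U_Z}(x)$ for some $x\in\partial S_0\cap U_Z$. There are at most $dk_0\le d^3$ such vertices $x$, so one of them is rich in $U_Z$. Thus $\mathcal K$ contains a seed of $U_Z$.

By Proposition 1.6 and (2.3), all seeds of $U_Z$ lie in a single component $\mathcal G$ of $\mathcal V_t$, which has at least $d^{46}>k_0$ vertices. We have just shown that $\mathcal G$ is the only component of size at least $k_0$. Therefore
$$L_1(t)=|\mathcal G|,\qquad L_2(t)<k_0. \tag{2.5}$$

It remains to estimate $|\mathcal G|$. Summing (1.13) over $x$ and using (1.2), we get $|Z|\le d^{1/3}n\,2^{-\lfloor\sqrt d\rfloor}$. Consequently,
$$|B(Z,\rho+1)|\le(d+1)^{\rho+1}|Z|\le n/d^2. \tag{2.6}$$

Consider a vertex $x\notin B(Z,\rho+1)$. If $x$ is rich in $\omega^-$, then it is rich in $U_Z$, and so $x\in\mathcal G$. Conversely, if $x\in\mathcal G$, then $x$ lies in a connected subset of $\mathcal V_t$ of size $k_*$. This subset avoids $Z$, so it is contained in $\omega^+$, and $x$ is counted by $N^+$. It follows that
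$$N^--n/d^2\le|\mathcal G|\le N^++n/d^2. \tag{2.7}$$

Finally, $p_\pm=e^{-t/n}(1+O(\varepsilon))$. Since $\mu\zeta'(\mu)$ is bounded, $\zeta(dp_\pm)=\zeta(\mu_t)+O(\varepsilon)$. Also $d^{-2}\le\varepsilon e^{-t/n}$, because $\mu_t>1$. From (2.1), (2.2) and (2.7) we conclude that
$$|\mathcal G|=ne^{-t/n}\big(\zeta(\mu_t)+O(\varepsilon)\big).$$
Together with (2.5), this proves (0.5). $\square$

**Remark 2.1.** The exponents $1/50$ and $1/20$ were chosen for convenience, and the true critical window should be much narrower than (0.6). The comparison (1.14) is unlikely to reach it. Indeed, the averages $g_s(x)$ fluctuate, and some holding times of the walk are of order $d$. Each such holding time shifts $g_s$ by a constant at all neighbours of one vertex, which is why $\overline Z$ rather than $Z$ appears on the left of (1.14). Determining the window, and the exact size of the largest small component, remain open problems. $\square$
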